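\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\br}{{\bf r}}
\newcommand{\hr}{\hat{\bf r}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bq}{{\bf q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{A Cold Tracer in a Hot Fluid: Long-Time Tails and the Onset of Irreversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an overdamped tracer coupled nonlinearly to an ideal bath of hotter Brownian particles. For harmonic couplings, the ratchet current of such a tracer decays as $\rho^{-4}$ with the bath density $\rho$, and this law has been proposed to be universal. We construct the large-density expansion for general smooth couplings. When the bath has a finite relaxation time, the $\rho^{-4}$ law holds and we compute its amplitude. In a macroscopic fluid with short-ranged forces, it fails: slow density modes drive a larger current, which decays as $\rho^{-2-d/2}$ in $d\leq 3$ dimensions and whose amplitude we also obtain. We derive the finite-size crossover between the two laws and the leading correction to the Boltzmann weight. Finally, we show that the entropy production of a zero-temperature tracer, which is finite for harmonic couplings, is infinite for short-ranged and quartic ones.
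\end{abstract}
\maketitle

A particle in contact with two reservoirs at different temperatures can turn heat into directed motion~\cite{reimann}. Mixtures of hot and cold Brownian particles realize this situation at the colloidal scale. They demix~\cite{grosberg,weber} and develop long-ranged interactions and correlations~\cite{damman,metzger}. The one-body version of the problem, a single cold tracer in a hot bath, was first studied through the diffusivity of the tracer and its fluctuations in a harmonic trap~\cite{ilker,wang,jardat}.

Al-Hiyasat, Ro, and Tailleur recently asked how irreversible such a tracer is in a general external potential~\cite{letter,companion}. For a zero-temperature tracer tied by harmonic springs to $N$ hot particles, they showed that equilibrium is restored as $N\to\infty$. The correction to the Boltzmann weight decays as $N^{-1}$, the density rectification and entropy production as $N^{-3}$, and the ratchet current as $N^{-4}$. Their simulations with quartic and short-ranged couplings gave the same exponents for the weight and the current, which led them to propose that these are universal among Brownian baths.

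Their derivation requires a linear coupling, so it does not cover a tracer in a fluid. A fluid also differs from a set of springs in that its density is conserved. It relaxes arbitrarily slowly, and the force it exerts on a tracer has an algebraic long-time tail~\cite{hanna,fuchs,franosch,granek}. The effect of this memory on the cold tracer was left open in Ref.~\cite{letter}.

In this Letter, we treat nonlinear couplings and show that the long-time tail controls the onset of irreversibility. We consider, in $d$ dimensions, a tracer at $\br$ with friction $\zeta$ and temperature $T_0\geq0$, and $N$ bath particles at $\br_i=\br+\bu_i$ with unit friction and temperature $T>T_0$:
\begin{subequations}\label{eq:model}
\begin{align}
\zeta\dot\br&=-\nabla U(\br)+\sum_i\nabla V(\bu_i)+\sqrt{2\zeta T_0}\,\bm\eta,\\
\dot\br_i&=-\nabla V(\bu_i)+\sqrt{2T}\,\bm\eta_i .
\end{align}
\end{subequations}
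The noises are independent, white and of unit strength. Both potentials are smooth, and $V$ is isotropic. In a \emph{fluid}, $V$ is repulsive and of finite range, the particles fill a periodic box of side $L$, and $\rho=N/L^d$. In a \emph{tethered} bath, $V$ is strictly convex and confining, and $\rho=N$. The short-ranged and fully-connected models of Ref.~\cite{letter} are of these two types, with $T_0=0$ and mobility $\mu=1/\zeta$. We call a bath \emph{gapped} if its relaxation time is finite, as for a tethered bath or a fluid at fixed $L$.

Our main result is that, in an asymmetric periodic potential $U(x)$, the current at large $\rho$ obeys
\begin{equation}\label{eq:summary}
\langle\dot x\rangle\propto
\begin{cases}
\rho^{-4}, &\text{gapped bath},\\
\rho^{-2-d/2}, &\text{infinite fluid},\ d=1,2,3.
\end{cases}
\end{equation}
The amplitudes are given in Eqs.~\eqref{eq:gapped} and~\eqref{eq:main}. The limits $\rho\to\infty$ and $L\to\infty$ therefore do not commute, and the proposed universality does not extend to macroscopic fluids.

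To derive this, we eliminate the bath exactly and expand in inverse powers of the density. Like the perturbation theory of Refs.~\cite{letter,companion}, ours is an asymptotic expansion: we determine the order of the neglected terms but do not bound the remainder rigorously. We then compute the steady state and the current, and end with exact results on entropy production. Technical steps are collected in the End Matter.

\paragraph{Eliminating the bath.}
For a given tracer path, the bath particles are independent and can be integrated out one at a time, as in the influence-functional method~\cite{feynman}. With a response field $\hr$~\cite{msr}, the path weight is $\int\mathcal D\hr\,e^{-S}$, where
\begin{align}
S&=\int dt\,\big[\hr\cdot(\zeta\dot\br+\nabla U)-\zeta T_0\hr^2\big]-\rho W,\label{eq:action}\\
\rho W&=N\ln\Big\langle \exp\int dt\,\hr\cdot\nabla V(\bu)\Big\rangle .
\end{align}
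The average is over one particle obeying $\dot\bu=-\dot\br-\nabla V+\sqrt{2T}\bm\eta$, so $W$ does not depend on $\rho$. By parity, its expansion in $\hr$ and $\dot\br$ has only even terms, $W=W_2+W_4+\dots$.

Around a tracer at rest, the bath density is $\rho g(\bu)$ with $g\propto e^{-V/T}$. A relative perturbation $\varphi$ of this profile obeys, to linear order, $\partial_t\varphi=-h\varphi-\dot\br\cdot\nabla V/T$, where $h=-T\nabla^2+\nabla V\cdot\nabla$. The mean and variance of the force then give
\begin{align}
W_2&=\int dt\int^t\! ds\,K(t-s)\,\hr(t)\cdot\big[T\hr(s)-\dot\br(s)\big],\\
K(t)&=\frac1T\int d\bu\; g\,(\partial_xV)\,e^{-th}\,\partial_xV .\label{eq:K}
\end{align}
We write $\kappa=K(0)$ and $\gamma=\int_0^\infty K\,dt$. The bath holds the tracer in a cage of stiffness $\rho\kappa$, and moving the cage costs a friction $\rho\gamma$.

In a gapped bath, $K$ decays exponentially. In a large fluid, its long-time behavior is instead (Appendix~A)
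\begin{equation}\label{eq:tail}
K(t)\simeq\frac{Tb^2}{L^d}\sum_{\bq}q_x^2\,e^{-Tq^2t}
\;\xrightarrow[L\to\infty]{}\;\frac{b^2}{2t\,(4\pi Tt)^{d/2}} .
\end{equation}
The sum runs over the wavevectors of the box, and
\begin{equation}\label{eq:b}
b=\gamma+\int d\bu\,\big(1-e^{-V/T}\big)>0 .
\end{equation}
This is the tail known for hard Brownian particles~\cite{hanna,fuchs,franosch}, written for a soft potential. In one dimension, $\gamma=4\int\sinh^2(V/2T)\,du$ and $b=\int(e^{V/T}-1)\,du$.

\paragraph{The dense limit.}
We first let $\rho\to\infty$ at fixed $z=\zeta/\rho$. Every term of $S$ except $\hr\cdot\nabla U$ is then proportional to $\rho$, so that $1/\rho$ counts loops. It also measures the speed of the tracer, which needs a time of order $\rho$ to explore $U$. The resulting expansion is built in Appendix~B and has three consequences.

(i) At leading order, for any $V$,
\begin{equation}\label{eq:langevin}
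\Gamma\dot\br=-\nabla U+\sqrt{2\Gamma T_*}\,\bm\eta,\qquad T_*=\frac{\rho\gamma T+\zeta T_0}{\Gamma},
\end{equation}
with $\Gamma=\zeta+\rho\gamma$. This is the equilibrium limit derived for springs, and argued to be general, in Refs.~\cite{letter,companion}.

(ii) In a gapped bath with $U=U(x)$, current and rectification first appear at order $\rho^{-2}$ relative to Eq.~\eqref{eq:langevin}. They are fixed by $W_2$ and the zero-frequency part of $W_4$.

(iii) In an infinite fluid with $d\leq3$, they first appear at relative order $\rho^{-d/2}$ and are fixed by $W_2$ alone. All other contributions are smaller by at least $\rho^{-1/2}$, up to logarithms.

Our interest is in fixed $\zeta$, for which $z\to0$. The leading current will turn out to be proportional to $z$, so we must make sure that the neglected terms are too.

This follows from a known property of two-temperature systems with separated time scales~\cite{allahverdyan,cugliandolo}. Let $H=U+\sum_iV(\bu_i)$. For $\zeta\to0$, the tracer equilibrates instantly in its cage, with conditional density $\pi_0=e^{-H/T_0}/\mathcal Z$, where $\mathcal Z=\int d\br\,e^{-H/T_0}$. The mean force on the bath particles derives from the free energy $-T_0\ln\mathcal Z$. They thus obey detailed balance at temperature $T$ \emph{whatever the value of $T_0$}. The center of the cage is a function of their positions, so it carries no current. (Losing the cage is exponentially unlikely in $\rho$ and does not affect the expansion.)

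The joint steady state at $\zeta=0$ is $\pi_0\mathcal Z^{T_0/T}=e^{-H/T}\pi_0^\theta$, with $\theta\equiv1-T_0/T$. The tracer is therefore distributed as
\begin{equation}\label{eq:static}
P(\br)\propto e^{-U(\br)/T}\langle\pi_0^\theta\rangle_{\rm eq},
\end{equation}
where the average is over an equilibrium bath around a tracer at $\br$. Laplace's method makes Eq.~\eqref{eq:static} local in $U$ at every order in $1/\rho$, so there is no rectification either.

Appendix~C shows that each coefficient of the expansion at fixed $z$ reaches its $z=0$ value with an error $\cO(z)$. Each coefficient of the current and of the rectification is thus $\cO(z)$. The terms singled out in (ii) and (iii) remain dominant at fixed $\zeta$, where they acquire one more factor of $1/\rho$.

\paragraph{Steady state.}
At fixed $\zeta$, the Boltzmann weight receives two corrections of order $1/\rho$. The first is the shift $T/T_*\simeq1+\theta\zeta/(\rho\gamma)$. The second is the $1/\rho$ term at $z=0$, which we extract from Eq.~\eqref{eq:static}.

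For a harmonic cage, $\pi_0\propto(\det M)^{1/2}e^{-{\bf F}\cdot M^{-1}{\bf F}/2T_0}$, with $M=\rho\kappa+\nabla\nabla U$. The total force ${\bf F}$ on the tracer is Gaussian, with mean $-\nabla U$ and variance $\rho\kappa T$ per component. At order $1/\rho$, the corrections to these approximations either do not depend on $U$ or vanish by parity. Using $T_0+\theta T=T$, the Gaussian average gives $\ln\langle\pi_0^\theta\rangle_{\rm eq}\simeq{\rm const}+\theta[\nabla^2U-(\nabla U)^2/2T]/(\rho\kappa)$. Hence $P\propto e^{-U_{\rm eff}/T}$, with
\begin{equation}\label{eq:Ueff}
U_{\rm eff}\simeq U+\frac{\theta}{\rho}\left[\frac{\zeta U}{\gamma}+\frac{(\nabla U)^2-2T\nabla^2U}{2\kappa}\right].
\end{equation}
Setting $\theta=\zeta=\gamma=\kappa=1$ recovers the effective potential of Ref.~\cite{letter}. At this order, universality holds for the functional form as well as for the exponent: the coupling enters only through $\gamma$ and $\kappa$.

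\paragraph{Current and rectification.}
We now take $U=U(x)$. Replacing $W$ by $W_2$ in Eq.~\eqref{eq:action} gives the generalized Langevin equation
\begin{equation}\label{eq:gle}
\zeta\dot x+\rho\int_{-\infty}^t ds\,K(t-s)\dot x(s)=-U'+\xi .
\end{equation}
Its noise has covariance $2\zeta T_0\delta(t)+\rho TK(|t|)$, which we split as
\begin{subequations}
\begin{align}
\langle\xi(t)\xi(0)\rangle&=T_*\big[2\zeta\delta(t)+\rho K(|t|)\big]+G(t),\\
G(t)&=\rho(T-T_*)\big[K(|t|)-2\gamma\delta(t)\big].
\end{align}
\end{subequations}
Without $G$, the fluctuation-dissipation theorem holds at temperature $T_*$ and no current flows, however long the memory. Since $G$ integrates to zero, it is small at the frequencies $\sim1/\rho$ on which the tracer moves. We may thus add to Eq.~\eqref{eq:langevin} a weak force $\epsilon(t)$ of covariance $G$, as in a fluctuating-force ratchet~\cite{reimann}, and work to first order in $G$. At this order $G$ need not be positive.

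Write $P=P_0(1+\varphi)$, with $P_0\propto e^{-U/T_*}$. To first order in $\epsilon$, the Fokker-Planck equation reads
\begin{equation}
\Gamma\partial_t\varphi=\cA\varphi+\epsilon U'/T_*,\qquad \cA=T_*\partial_x^2-U'\partial_x .
\end{equation}
The mean extra flux is $\langle\epsilon P\rangle/\Gamma=fP_0/\Gamma$, where $f=\langle\epsilon\varphi\rangle$. The perturbation therefore acts as a static force
\begin{equation}\label{eq:f}
f(x)=\frac{\rho(T-T_*)}{\Gamma T_*}\int_0^\infty dt\,K(t)\big(e^{t\cA/\Gamma}-1\big)U' .
\end{equation}

Let $\Phi=\int f\,dx$. The integral runs over one period $\ell$ of a ratchet potential. For a tracer confined by walls, it runs instead across an obstacle, between points $x_1$ and $x_2$ near which $U=0$. The steady flux $J$ satisfies $\Gamma Je^{U/T_*}=-T_*\partial_x(e^{U/T_*}P)+fP_0e^{U/T_*}$. Integrating over $x$, with $\langle\dot x\rangle=\ell J$ in the first case and $J=0$ in the second, we obtain
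\begin{equation}\label{eq:JPhi}
\langle\dot x\rangle=\frac{\ell\,\Phi}{\Gamma Z_+Z_-},\qquad \ln\frac{P(x_2)}{P(x_1)}=\frac{\Phi}{T_*},
\end{equation}
where $Z_\pm=\int_0^\ell e^{\pm U/T_*}dx$. At fixed $\zeta$, we have $T-T_*=\theta T\zeta/\Gamma$, and elsewhere we may set $T_*=T$ and $\Gamma=\rho\gamma$. Then
\begin{equation}\label{eq:Phi}
\Phi=\frac{\theta\zeta}{\rho\gamma^2}\int_0^\infty\! dt\,K(t)\,C\Big(\frac{t}{\rho\gamma}\Big),\quad
C(\tau)=\int dx\,e^{\tau\cA}U' .
\end{equation}

The function $C$ depends only on $U$ and $T$. In a ratchet, $-C(\tau)/\ell$ is the mean velocity of an ordinary Brownian particle of unit mobility, a time $\tau$ after its release from a uniform distribution. It decays exponentially at large $\tau$. At small $\tau$, both $U'$ and $\cA U'=(TU''-U'^2/2)'$ integrate to zero, while $\int\cA^2U'=-\int U'U''^2=\frac12\int U'^2U'''$. Hence
\begin{equation}\label{eq:smalltau}
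C(\tau)=\frac{\tau^2}{4}\int dx\,U'^2U'''+\cO(\tau^3).
\end{equation}

\paragraph{Infinite fluid.}
By Eq.~\eqref{eq:smalltau}, times $t\sim1$ contribute $\cO(\rho^{-2})$ to the integral in Eq.~\eqref{eq:Phi}. By Eq.~\eqref{eq:tail}, times $t\sim\rho$ contribute $\cO(\rho^{-d/2})$ and dominate for $d<4$. Inserting the tail, we find
\begin{equation}\label{eq:main}
\langle\dot x\rangle\simeq\frac{\theta\zeta b^2\ell}{2\gamma(4\pi T)^{d/2}Z_+Z_-}\,
\frac{1}{(\rho\gamma)^{2+d/2}}\int_0^\infty\frac{C(\tau)\,d\tau}{\tau^{1+d/2}} .
\end{equation}
The integral converges for $d<4$. By (iii), the relative error is at most of order $\rho^{-1/2}$, up to logarithms. The current decays as $\rho^{-5/2}$, $\rho^{-3}$ and $\rho^{-7/2}$ in one, two and three dimensions.

The amplitude is generically nonzero. For $U=a_1\sin Qx+a_2\sin2Qx$ with $|a_{1,2}|\ll T$, Appendix~D gives
\begin{equation}\label{eq:weak}
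\langle\dot x\rangle\simeq-\frac{c_d\,\theta\zeta b^2\,a_1^2a_2\,Q^{d+1}}{12(4\pi)^{d/2}\gamma T^2\,(\rho\gamma)^{2+d/2}},
\end{equation}
with $c_1=\sqrt\pi$, $c_2=8\ln2-3$ and $c_3=10\sqrt\pi/3$.

The origin of Eq.~\eqref{eq:main} is that the tracer sits at $T_*<T$, while the density modes of the fluid stay at $T$. Those of wavelength $\sim\ell\sqrt{\rho\gamma}$ relax as slowly as the tracer, and their excess noise rocks the ratchet. The mobility supplies one factor of $1/\rho$, the temperature difference a second, and the weight of these modes a factor $\rho^{-d/2}$.

Equation~\eqref{eq:JPhi} likewise gives a rectification of order $\rho^{-1-d/2}$ instead of $\rho^{-3}$. The reversible non-Boltzmann regime of Ref.~\cite{letter} thus survives in a fluid, but the rectification is smaller than the correction in Eq.~\eqref{eq:Ueff} by only $\rho^{-d/2}$ instead of $\rho^{-2}$.

\paragraph{Gapped baths and finite-size crossover.}
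When $K$ decays exponentially, Eq.~\eqref{eq:smalltau} can be used throughout Eq.~\eqref{eq:Phi}, and the bath enters through $K_2\equiv\frac12\int_0^\infty t^2K\,dt$. By (ii), we must add the effect of $W_4$. It changes $\Phi$ only through a term $\propto U'^3$ in $f$, which can be computed at the saddle point of $S$ for a linear potential (Appendix~B).

In that case, $-\partial_x\ln P$ is the action per unit length of the optimal uphill path. For $\zeta=0$, the saddle-point equations are those of an equilibrium system, so this path is the time reverse of the downhill one: $\dot x=v$ and $\hat x=v/T$. The speed solves $\rho(\gamma v+\gamma_3v^3+\dots)=U'$. The left side is the mean drag on a tracer pulled at constant speed, which defines $\gamma_3$. To first order in $\zeta$, the action per unit length increases by $\zeta(\hat xv-T_0\hat x^2)/v=\theta\zeta v/T$. The part linear in $U'$ is the shift from $T$ to $T_*$. The cubic part adds $\theta\zeta\gamma_3U'^3/(\rho^3\gamma^4)$ to $f$. Altogether,
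\begin{equation}\label{eq:gapped}
\langle\dot x\rangle\simeq\frac{\theta\zeta\ell}{\rho^4\gamma^5Z_+Z_-}\int_0^\ell dx\left[\frac{K_2}{2}\,U'^2U'''+\gamma_3U'^3\right].
\end{equation}

Tethered particles follow the tracer at any speed, so $\gamma=1$ and $\gamma_3=0$. Since $hu_x=\partial_xV$, we also have $K_2=T^{-1}\int_0^\infty\langle u_x(t)u_x(0)\rangle\,dt$, with the tracer held fixed. For springs of stiffness $k$, $K_2=k^{-2}$. Equations~\eqref{eq:gapped} and~\eqref{eq:JPhi} then reproduce, prefactors included, the current and rectification found in Refs.~\cite{letter,companion} by a different, fourth-order calculation. The term in $\gamma_3$ has no counterpart there.

For a fluid in a large box, Eq.~\eqref{eq:tail} gives
\begin{equation}
K_2\simeq\frac{b^2}{T^2L^d}\sum_{\bq\neq0}\frac{q_x^2}{q^6}\propto L^{4-d},
\end{equation}
or $K_2\simeq b^2L^3/(720T^2)$ in one dimension. The amplitude of the $\rho^{-4}$ law thus diverges with system size. The crossover to Eq.~\eqref{eq:main} is given by Eq.~\eqref{eq:Phi} with the discrete sum of Eq.~\eqref{eq:tail}. For barriers of order $T$, it takes place at
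\begin{equation}\label{eq:cross}
L_\times\sim\ell\sqrt{\rho\gamma}.
\end{equation}
There is therefore no conflict with the numerics of Ref.~\cite{letter}. Raising $\rho$ at fixed $L$ always ends in the $\rho^{-4}$ regime, and a box holding one period leaves no room for Eq.~\eqref{eq:main}.

\paragraph{Entropy production.}
Finally, consider the entropy production rate $\sigma$ of the tracer, the relative entropy per unit time between its forward and reversed paths. For springs and $T_0=0$, $\sigma\propto N^{-3}$~\cite{letter}. This does not carry over to the nonlinear couplings considered in that work. We take $T_0=0$ and $N$ finite, and assume that the tracer visits a region where $\nabla U\neq0$.

In a fluid, there is a nonzero probability that no particle is within range during a time interval. The tracer then slides downhill, $\zeta\dot\br=-\nabla U\neq0$. The reversed path requires $\sum_i\nabla V(\bu_i)=2\nabla U(\br)$ throughout the interval. The right side is differentiable in time, so the quadratic variation of the left side, $2T\int dt\sum_i|\nabla\nabla V(\bu_i)|^2$, must vanish. At almost all times, some particle must then lie in the set where $\nabla V\neq0$ and $\nabla\nabla V=0$. If this set has zero volume, as it does generically, the reversed path has zero probability and $\sigma=\infty$.

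For the tether $V=u^4/4$ in one dimension, no rare event is needed. The tracer path determines $S_3=\zeta\dot x+U'$, where $S_n=\sum_iu_i^n$. It determines all higher $S_n$ through the quadratic covariations $d[S_n,S_3]=6nTS_{n+1}dt$. Applied to the reversed path, the same rules give $\bar S_3=-S_3+2U'$ and $\bar S_n=(-1)^nS_n$ for $n\geq4$. The only configuration with these power sums for all $n\geq4$ is $\{-u_i\}$, for which $\bar S_3=-S_3$. The reverse of a typical path with $U'\neq0$ thus cannot be produced by Eq.~\eqref{eq:model}, and again $\sigma=\infty$. For these couplings, the approach to equilibrium must be measured by slow observables such as the current.

\paragraph{Conclusion.}
We have derived the large-density behavior of a cold tracer for general smooth couplings to an ideal hot bath. The leading correction to the Boltzmann weight is universal, but the onset of irreversibility is not. The $\rho^{-4}$ current holds in gapped baths, while a macroscopic fluid in $d\leq3$ drives a current of order $\rho^{-2-d/2}$.

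We have not tested these predictions numerically. A direct test is to enlarge the box at fixed density and fixed period. The current should grow as $L^{4-d}$ for $\ell\ll L\ll L_\times$ and then saturate at Eq.~\eqref{eq:main}, with no adjustable parameter. For experiments on passive colloids among hot or active particles, Eq.~\eqref{eq:cross} shows that the size of the chamber can matter even when it far exceeds the period of the ratchet.

Our calculation leaves out hard cores, interactions within the bath, and hydrodynamic flows. The last of these bring long-time tails of their own, at the temperature of the solvent, and their effect on Eq.~\eqref{eq:summary} is an open question.

\section*{End Matter}

\paragraph{Appendix A: Long-time tail.}
In a large box, $g=e^{-V/T}$, and $h$ is self-adjoint with this weight. Its low-lying eigenfunctions have eigenvalues $Tq^2$ and equal $L^{-d/2}e^{i\bq\cdot\bu}$ far from the tracer. Near the tracer, and to first order in $q$, they are annihilated by $h$. Since $h\bu=\nabla V$, they read $L^{-d/2}[1+i\bq\cdot(\bu-{\bf w})]$, where ${\bf w}$ is the odd solution of $h{\bf w}=\nabla V$ whose gradient vanishes at infinity.

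Equation~\eqref{eq:K} gives $\int g\,w_x\partial_xV=T\gamma$. An integration by parts gives $\int g\,u_x\partial_xV=-T\int(1-g)$. The overlap of the eigenfunction with $\partial_xV$ is thus $-iq_xTbL^{-d/2}$, with $b$ as in Eq.~\eqref{eq:b}. The spectral decomposition of Eq.~\eqref{eq:K} then yields Eq.~\eqref{eq:tail}. In one dimension, $w'=1-e^{V/T}$ and $\gamma=\int g\,w'^2$, which gives the values quoted in the main text.

\paragraph{Appendix B: Power counting.}
We keep $z$ fixed and integrate out all modes that are fast on the scale $t\sim\rho$. As in any expansion by regions~\cite{beneke}, the dependence on the frequency that separates fast from slow cancels between the two, leaving at most logarithms.

The propagators of the tracer follow from the terms of $S$ in $\zeta$ and $W_2$, and are proportional to $1/\rho$. The vertices are $\hr\cdot\nabla U$, of order one, and $\rho W_4,\rho W_6,\dots$. An irreducible diagram with $n$ vertices of the first kind, $n_B$ of the second, and $I$ lines has $l=I-n-n_B+1$ loops. It is of order $\rho^{n_B-I}=\rho^{1-l-n}$. Apart from $\hr\cdot\nabla U$ itself, a diagram containing $U$ has $l\geq1$.

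Each diagram is expanded in time derivatives of the slow fields. By translation invariance, $\br$ appears undifferentiated only inside $U$. By conservation of probability, each term contains a response field. Let $p$ be the number of factors $\hr$ plus the number of time derivatives. After the rescaling $t\to\rho t$, $\hr\to\hr/\rho$, the term enters the action at order
\begin{equation}\label{eq:count}
\rho^{-(l+e)},\qquad e=n+p-2 .
\end{equation}
The only candidate with $e<0$ is $\int\hr\,dt$, which parity forbids. The terms with $l=e=0$ sum to $\int dt\,[\hr\cdot(\Gamma\dot\br+\nabla U)-\Gamma T_*\hr^2]$ in the original variables. This gives (i), since the density modes treated below enter at higher order.

\emph{Local terms.} In a gapped bath, the tracer is the only slow variable and Eq.~\eqref{eq:count} covers all terms. For $U=U(x)$, the transverse coordinates drop out of the steady state. We remove time derivatives from the correction terms, order by order, using the leading equations of motion $\Gamma\dot x=2\Gamma T_*\hat x-U'$ and $\Gamma\dot{\hat x}=U''\hat x$. This is a local change of variables, which affects neither the mean drift nor the ratio of densities at points where $U$ is flat.

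Each time derivative is traded in this way for one factor of $\hat x$ or $U$. A term thus becomes a polynomial of degree $e+2$ in $\hat x$ and the derivatives of $U$. When the change of variables combines two terms, their values of $l$ and of $e$ add. Jacobians and operator ordering only lower the degree. With $\hat x\to-\partial_x$, we obtain a Kramers-Moyal equation whose $\rho^{-j}$ term has degree at most $j+2$. The top degree comes only from $l=0$ and is given by the saddle point.

Setting the flux to zero and solving for $\psi=-\partial_x\ln P$ gives
\begin{equation}
\psi=U'/T_*+\sum_{j\geq1}\rho^{-j}\psi_j ,
\end{equation}
where $\psi_j$ is a polynomial of degree at most $j+1$ in $U',U'',\dots$. A current, or a rectification, requires $\int\psi\,dx\neq0$. By reflection symmetry, each monomial has an odd total number of derivatives. If it is linear or quadratic in $U$, it is then a total derivative and does not contribute.

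Hence $\int\psi_1=0$, and $\int\psi_2$ comes only from cubic monomials, that is, from terms with $l=0$ and $e\leq2$. These belong to $W_2$ or to the zero-frequency part of $W_4$. The latter has $e=2$, so it contributes additively. It is a quartic form in $\hat x$ and $\dot x$, so the only cubic monomial it generates is $U'^3$. This gives (ii).

\emph{Density modes.} In an infinite fluid, or for $L\sim\rho^{1/2}$, modes of wavelength $\sim\rho^{1/2}$ are slow and must be kept. Away from the tracer, the density $\rho(1+\phi)$ and its response field $\hat\phi$ have the action of an ideal Brownian gas~\cite{dean},
\begin{equation}
\rho\int dt\,d{\bf y}\,\big[\hat\phi(\partial_t-T\nabla^2)\phi-T(1+\phi)(\nabla\hat\phi)^2\big].
\end{equation}
For $t\sim\rho$ and $y\sim\rho^{1/2}$, this sets $\phi\sim\hat\phi\sim\rho^{-(d+2)/4}$. The cubic term is suppressed by the same factor.

On these scales the tracer is a point, and its coupling to the fields is a multipole expansion, as in point-particle effective theories~\cite{goldberger}. A term may now contain $m$ fields $\phi$ or $\hat\phi$, evaluated at $\br(t)$ and carrying $m'$ gradients in total. It is of order $\rho^{-\nu}$, with
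\begin{equation}
\nu=D-2+\frac{m(d+2)}{4},\qquad D=l+n+p+\frac{m'}{2}.
\end{equation}
Each term is a scalar and contains $\hr$ or $\hat\phi$. Because particles are conserved, $\hat\phi$ appears only through its derivatives. These constraints imply $D\geq1$, so that $\nu\geq d/2$ whenever $m\geq2$.

For $m=1$, the only terms with $D=1$ are $\nabla^2\hat\phi$ and $\partial_t\hat\phi$. The field equation trades the first for the second, up to a term with $m=2$. The second equals $-\dot\br\cdot\nabla\hat\phi$ up to a total time derivative. We are left with $D\geq3/2$, that is, $\nu\geq d/4$. Equality holds only for the dipolar couplings
\begin{equation}
\hr\cdot\nabla\phi,\qquad\hr\cdot\nabla\hat\phi,\qquad\dot\br\cdot\nabla\hat\phi,
\end{equation}
with $l=0$. All other terms with $m=1$ have $\nu\geq d/4+1/2$.

A memory term in the action of the tracer requires at least two couplings, joined by density propagators. Two dipoles give order $\rho^{-d/2}$. Any other pair with $m=1$ costs a further $\rho^{-1/2}$. All remaining diagrams contain at least four fields and are of order $\rho^{-d}$ or smaller.

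In the two-dipole term, the displacement $\br(t)-\br(s)$ is of order one, while the propagator varies on the scale $\rho^{1/2}$. The displacement can thus be dropped. What remains has $l=0$ and is quadratic in $\hr$ and $\dot\br$, so it is the long-time part of $W_2$. Local terms drive a current only at order $\rho^{-2}$, as shown above, and their products with the memory term start at $\rho^{-1-d/2}$. For $d\leq3$, every contribution to the current other than that of the tail of $W_2$ is therefore of order $\rho^{-(d+1)/2}$ or smaller. This gives (iii).

\paragraph{Appendix C: The limit $z\to0$.}
The leading slow dynamics depends on $z$ only through $\Gamma/\rho=\gamma+z$ and $T_*$, which are regular at $z=0$. It remains to examine the fast diagrams.

The response function of the tracer is $\chi/\rho$, where
\begin{equation}
z\dot\chi+\kappa\chi+\int_0^tds\,\dot K(t-s)\chi(s)=\delta(t).
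\end{equation}
For smooth $V$, $\dot K$ is bounded. Thus $\chi$ is the sum of a spike $z^{-1}e^{-\kappa t/z}$, of area $1/\kappa$, and a remainder that stays bounded as $z\to0$. The mean-square displacement is bounded by its value for $T_0=T$, namely $(2T/\rho)\int_0^t\chi$. Outside a layer $t\sim z$, both functions converge with an error $\cO(z)$. A divergence could therefore arise only from spikes that share a time integration.

This does not happen. In the laboratory frame, the tracer enters $W$ only through the tilted one-body generator
\begin{equation}
T\nabla^2-\nabla V\big({\bf y}-\br(t)\big)\cdot\big[\nabla-\hr(t)\big],
\end{equation}
which is linear in $\hr$ and contains no time derivative of $\br$. By Dyson's series, the vertices are time-ordered integrals of smooth functions, with at most one $\hr$ at each time. The vertex $\hr\cdot\nabla U$ also has a single $\hr$.

Each response line starts from its own $\hr$, and causality forbids closed cycles of such lines. The durations of the spikes are thus independent integration variables. Rescaling them by $z$ and expanding the smooth factors shows that each diagram has a finite limit, reached with an error $\cO(z)$. This limit is the adiabatic elimination of the tracer used in the main text, taken order by order.

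\paragraph{Appendix D: Weak ratchet potential.}
We have $C(\tau)=\int_0^\ell U'\varrho\,dx$, where $\partial_\tau\varrho=\partial_x(U'\varrho+T\partial_x\varrho)$ and $\varrho(x,0)=1$. Write $\varrho=1+\sum_j(\alpha_j\sin jQx+\beta_j\cos jQx)$ and $\lambda=TQ^2$. To lowest order in $a_1$ and $a_2$,
\begin{subequations}
\begin{align}
\dot\alpha_j&=-j^2(\lambda\alpha_j+Q^2a_j),\\
\dot\beta_1&=-\lambda\beta_1+Q^2(a_1\alpha_2/2-a_2\alpha_1),\\
\dot\beta_2&=-4\lambda\beta_2+Q^2a_1\alpha_1,
\end{align}
\end{subequations}
and $C=\ell Q(a_1\beta_1/2+a_2\beta_2)$. The Laplace transform of $C$ is then $-3\ell Q^5a_1^2a_2/[2(s+\lambda)^2(s+4\lambda)]$, so that
\begin{equation}
C(\tau)=-\frac{\ell Qa_1^2a_2}{6T^2}\,e^{-\lambda\tau}\big(e^{-3\lambda\tau}-1+3\lambda\tau\big).
\end{equation}
This function never changes sign. Inserting it in Eq.~\eqref{eq:main}, with $Z_\pm\simeq\ell$, gives Eq.~\eqref{eq:weak} with
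\begin{equation}
c_d=\int_0^\infty dy\,\frac{e^{-y}\,(e^{-3y}-1+3y)}{y^{1+d/2}} .
\end{equation}

\end{document}
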